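\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}

\title{Set mappings for graphs and hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Set mapping problems go back to a 1958 paper of Erd\H{o}s and Hajnal. Answering a question of Caro, Patk\'os, Tuza and Vizer, Gishboliner, Jin and Sudakov recently proved the following. Suppose that $f$ assigns to each edge of $K_N$ an edge disjoint from it, and that $G$ has $m$ edges and no isolated vertices. If $N\ge Cm$, then $K_N$ contains a copy of $G$ whose vertex set avoids $f(e)$ for each of its edges $e$. We give a short, self-contained proof, with $C=216$: start with a random map, and keep moving any vertex that occupies a forbidden position. The same proof applies to $k$-uniform hypergraphs, which confirms a conjecture of Gishboliner, Jin and Sudakov.
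\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{set mapping} is a function $f:\binom{[N]}{k}\to\binom{[N]}{\ell}$ under which every $k$-set is disjoint from its image. In 1958, Erd\H{o}s and Hajnal \cite{EH} asked how large a set $P\subseteq[N]$ one can always find that avoids $f(X)$ for all $X\in\binom{P}{k}$. For fixed $k$ and $\ell$, Spencer \cite{Spencer} showed that $|P|=\Omega(N^{1/k})$ can be achieved. This order of magnitude is best possible when $k=2$, by a result of F\"uredi \cite{Furedi}, and more generally when $\ell\ge(k-1)!$, by a result of Conlon, Fox and Sudakov \cite{CFS}.

Caro, Patk\'os, Tuza and Vizer \cite{CPTV} considered the same question with an arbitrary graph $G$ in place of the clique on $P$. They defined $w(G)$ as the least $N$ such that every set mapping with $k=\ell=2$ admits a copy of $G$ in $K_N$ whose vertex set avoids the images of all its edges. They showed that $w(G)=\Omega(m/\log m)$ when $G$ has $m$ edges, and asked for sharp upper bounds. Gishboliner, Jin and Sudakov \cite{GJS} gave the following answer, which is tight for cliques.

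\begin{theorem}[\cite{GJS}]\label{thm:main}
For some absolute constant $C$, every graph $G$ with $m$ edges and no isolated vertices satisfies $w(G)\le Cm$.
\end{theorem}

\noindent
In fact, they proved that $N\ge C\ell m$ suffices for set mappings with $k=2$ and any $\ell$ \cite[Theorem 2.1]{GJS}. Their proof sorts the vertices by degree, splits them into logarithmically many groups, and embeds each group greedily into a pruned random set. Its analysis combines the Chernoff bound, a union bound over the possible inputs of the greedy algorithm, and a second moment calculation. They conjectured that $w(G)=O(m)$ also holds for $k$-uniform hypergraphs ($k$-graphs), where $w$ is defined using $\ell=k$, and they verified this for almost regular $G$ \cite[Conjecture 3.2 and Proposition 3.4]{GJS}. For subsequent work on a related parameter, see Yang \cite{Yang}.

Here we give a proof in which degrees play no role, and which uses only the union bound and linearity of expectation. It treats all $k$ and $\ell$ at once.

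\begin{theorem}\label{thm:general}
Let $k,\ell\ge1$, let $G$ be a $k$-graph with $n$ vertices and $m$ edges, and let
\[
N\ge 18(k+1)(\ell m+n).
\]
Then for every set mapping $f:\binom{[N]}{k}\to\binom{[N]}{\ell}$ there is an injection $\varphi:V(G)\to[N]$ such that $f(\varphi(e))\cap\varphi(V(G))=\emptyset$ for all $e\in E(G)$.
\end{theorem}

\noindent
If $G$ has no isolated vertices, then $n\le km$. Taking $k=2$ therefore gives Theorem \ref{thm:main} with $C=216$, and \cite[Theorem 2.1]{GJS} with $C=162$. Taking $\ell=k$ gives $w(G)\le36k(k+1)m$ for $k$-graphs, proving the conjecture.

The method comes from work on the algorithmic local lemma. We use the resampling table of Moser and Tardos \cite{MT}, together with their idea of tracing a resampling back through its causes (see also \cite{HH}). Resampling only some of the variables of a violated constraint was studied by Harris and Srinivasan \cite{HS}. Recovering a discarded value from the values that remain is the basic step of entropy compression; see, for example, \cite{GKM}. We need none of the theorems in these papers. What we add is a stopping rule that makes this kind of analysis work even when a single vertex takes part in most of the constraints.

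Section \ref{sec:proof} contains the proof, and Section \ref{sec:concluding} a few remarks and a problem.

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

It is convenient to think of $M$ \emph{rules}, each of which reads the positions of at most $k$ vertices and forbids one position to all the other vertices.

\begin{theorem}\label{thm:rules}
Let $k,M\ge1$ and $N\ge18(k+1)M$. Let $S_1,\dots,S_M$ be sets of size at most $k$, not necessarily distinct, with union $V$. For each $r\in[M]$, let $g_r:[N]^{S_r}\to[N]$ be any function. Then there is a map $\varphi:V\to[N]$ such that $\varphi(u)\ne g_r(\varphi|_{S_r})$ for all $r\in[M]$ and $u\in V\setminus S_r$.
\end{theorem}

To deduce Theorem \ref{thm:general}, use the following $M=n+\ell m$ rules. For each vertex $v$, one rule reads $\{v\}$ and forbids $\varphi(v)$. This makes $\varphi$ injective. For each edge $e$ and each $j\in[\ell]$, one rule reads $e$ and forbids the $j$th smallest element of $f(\varphi(e))$, or an arbitrary fixed element if $\varphi$ is not injective on $e$. This gives $\varphi(u)\notin f(\varphi(e))$ for $u\notin e$. For $u\in e$, the same holds because $f$ is a set mapping.

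We now prove Theorem \ref{thm:rules}. Call $(u,r)$ a \emph{conflict} of $\varphi$ if $u\notin S_r$ and $\varphi(u)=g_r(\varphi|_{S_r})$. Let $\NN=\{0,1,2,\dots\}$. For $a,b\in\NN^V$, write $|a|=\sum_v a_v$, write $a\vee b$ for the coordinatewise maximum, and compare vectors coordinatewise. We regard $\NN^{S_r}$ as a subset of $\NN^V$ by padding with zeros. Define
\[
\mu(a):=\sum_{r=1}^M\ \prod_{v\in S_r}(a_v+1).
\]
Thus $\mu(a)$ counts the pairs $(r,b)$ with $r\in[M]$, $b\in\NN^{S_r}$ and $b\le a$.

Fill a table with independent, uniformly random entries $x(v,i)\in[N]$, one for each \emph{cell} $(v,i)\in V\times\NN$. The entries $x(v,0),x(v,1),\dots$ are the positions that $v$ will try in turn.

\begin{algorithm}[H]
\caption{Resampling algorithm}\label{alg}
Maintain a vector $c\in\NN^V$, initially $0$, and the map $\varphi(v):=x(v,c_v)$. While $\mu(c)\le3M$ and $\varphi$ has a conflict, do the following.
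\begin{enumerate}[label=(\alph*)]
\item Take the first conflict $(u,r)$, in some fixed order.
\item Write down the \emph{record} $(u,c_u,r,c|_{S_r})$.
\item Increase $c_u$ by $1$.
\end{enumerate}
\end{algorithm}

Let $c^*$ be the final value of $c$, and let $L$ be the set of records written. We say that a record $(u,i,r,b)$ \emph{discards} the cell $(u,i)$. Every run has the following properties.
\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item\label{p:size} $|L|\le2M+1$ and $\mu(c^*)\le6M$. Indeed, $\mu(c)$ starts at $M$, and each step increases it by at least $1$ and at most doubles it.
\item\label{p:cause} If $i<c^*_u$, then $L$ contains a record $(u,i,r,b)$, and this record satisfies $b\le c^*$.
\item\label{p:equation} Each record $(u,i,r,b)\in L$ gives an equation
\[
x(u,i)=g_r\big((x(v,b_v))_{v\in S_r}\big).
\]
The discarded cell $(u,i)$ does not occur on the right-hand side, since $u\notin S_r$. It also does not occur in the equation of any later record, since $c_u>i$ from then on.
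\end{enumerate}

Put $\theta:=1/(k+1)$. The main point is that $c^*$ has geometric tails.

\begin{lemma}\label{lem:tail}
For every $a\in\NN^V$, we have $\PP[c^*\ge a]\le\theta^{|a|}$.
\end{lemma}

We will use the following calculation twice. For $t\in\NN$, we have
\[
\sum_{j\ge0}\theta^{\max(t,j)-t}=t+\frac1{1-\theta}\le\Big(1+\frac1k\Big)(t+1).
\]
Multiplying over $v\in S_r$ and summing over $r$ gives, for every $a\in\NN^V$,
\begin{equation}\label{eq:sum}
\sum_{r,b}\theta^{|a\vee b|-|a|}\le\Big(1+\frac1k\Big)^k\mu(a)\le3\mu(a).
\end{equation}
Here and below, $\sum_{r,b}$ runs over all $r\in[M]$ and $b\in\NN^{S_r}$.

Lemma \ref{lem:tail} implies Theorem \ref{thm:rules}. Indeed, by the lemma and \eqref{eq:sum} with $a=0$,
\begin{equation}\label{eq:mean}
\EE[\mu(c^*)]=\sum_{r,b}\PP[c^*\ge b]\le\sum_{r,b}\theta^{|b|}\le3M.
\end{equation}
So $\mu(c^*)\le3M$ for some table. On this table, the algorithm can only have stopped because $\varphi$ has no conflict, as required.

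To prove Lemma \ref{lem:tail}, we first bound the probability that given records are written.

\begin{lemma}\label{lem:records}
For every fixed finite set $W$ of records, $\PP[W\subseteq L]\le N^{-|W|}$.
\end{lemma}

\begin{proof}
We may assume that some run writes all the records of $W$. Number them $1,\dots,s$ in the order in which that run writes them, and let $z_1,\dots,z_s$ be the cells they discard. By \ref{p:equation}, these cells are distinct, and the $j$th equation expresses $x(z_j)$ in terms of cells outside $\{z_1,\dots,z_j\}$. These $s$ equations depend only on $W$, and they hold whenever $W\subseteq L$.

Now expose the random table, starting with all cells outside $\{z_1,\dots,z_s\}$ and continuing with $z_s,z_{s-1},\dots,z_1$. When we reach $z_j$, the right-hand side of the $j$th equation is already known, so this equation holds with conditional probability $1/N$.
\end{proof}

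\begin{proof}[Proof of Lemma \ref{lem:tail}]
Say that a cell $(u,i)$ is \emph{below} $a$ if $i<a_u$. There are $|a|$ such cells. We show that for every $a\in\NN^V$ and every set $W$ of records that discard distinct cells below $a$,
\begin{equation}\label{eq:induction}
\PP[c^*\ge a,\ W\subseteq L]\le N^{-|W|}\,\theta^{|a|-|W|}.
\end{equation}
The lemma is the case $W=\emptyset$.

We use downward induction on $|W|$, for all $a$ simultaneously. By \ref{p:size}, the left-hand side of \eqref{eq:induction} is zero if $|W|>2M+1$, which starts the induction. It is also zero if $\mu(a)>6M$, so assume that $\mu(a)\le6M$. If $|W|=|a|$, then \eqref{eq:induction} follows from Lemma \ref{lem:records}.

Otherwise, fix a cell $(u,i)$ below $a$ that no record of $W$ discards. If $c^*\ge a$, then by \ref{p:cause} there is a pair $(r,b)$ with $(u,i,r,b)\in L$ and $c^*\ge a\vee b$. The induction hypothesis applies to the vector $a\vee b$ and the set $W\cup\{(u,i,r,b)\}$. Hence, by the union bound and \eqref{eq:sum},
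\[
\PP[c^*\ge a,\ W\subseteq L]
\le\sum_{r,b}N^{-|W|-1}\,\theta^{|a\vee b|-|W|-1}
\le N^{-|W|}\,\theta^{|a|-|W|}\cdot\frac{3\mu(a)}{\theta N}.
\]
As $3\mu(a)\le18M\le\theta N$, this proves \eqref{eq:induction}, and with it Theorems \ref{thm:rules} and \ref{thm:general}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

The proof also finds the embedding efficiently. Since $(1+1/k)^k<\mathrm{e}$, the calculation in \eqref{eq:mean} gives $\EE[\mu(c^*)]\le\mathrm{e}M$. By Markov's inequality, Algorithm \ref{alg} then succeeds with probability at least $1-\mathrm{e}/3>0.09$, and it never makes more than $2M+1$ steps.

The bound for $f$-free copies in \cite[Theorem 3.6]{GJS} extends to hypergraphs as well, by the reduction given there. Suppose that $f:\binom{[N]}{k}\to\binom{[N]}{k}$ satisfies only $f(X)\ne X$ for all $X$. Select one element of $f(X)\setminus X$ for each $X$, and apply Theorem \ref{thm:general} with $\ell=1$. For $N\ge18(k+1)(m+n)$, we obtain a copy of $G$ in which no edge is mapped by $f$ to another edge of the copy.

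We have made no attempt to optimize the constants. The linear dependence on $M$ in Theorem \ref{thm:rules} is necessary, since $M$ rules can force a map on $M$ vertices to be injective. We do not know the correct dependence on $k$.

\begin{problem}
Determine the order of growth of the least $C_k$ for which Theorem \ref{thm:rules} holds whenever $N\ge C_kM$.
\end{problem}

\noindent
Finally, our argument does not narrow the logarithmic gap between the general upper and lower bounds on $w(G)$. In particular, it does not settle the problem from \cite{GJS} of determining $w(K_{n,n})$.

\begin{thebibliography}{99}

\bibitem{CPTV}
Y.~Caro, B.~Patk\'os, Z.~Tuza and M.~Vizer.
Edge mappings of graphs: Ramsey-type parameters.
arXiv:2402.01004.

\bibitem{CFS}
D.~Conlon, J.~Fox and B.~Sudakov.
Short proofs of some extremal results II.
\emph{J. Combin. Theory Ser. B}, 121:173--196, 2016.

\bibitem{EH}
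P.~Erd\H{o}s and A.~Hajnal.
On the structure of set-mappings.
\emph{Acta Math. Acad. Sci. Hungar.}, 9:111--131, 1958.

\bibitem{Furedi}
Z.~F\"uredi.
Maximal independent subsets in Steiner systems and in planar sets.
\emph{SIAM J. Discrete Math.}, 4:196--199, 1991.

\bibitem{GJS}
L.~Gishboliner, Z.~Jin and B.~Sudakov.
Set mappings for general graphs.
arXiv:2601.00766, 2026.

\bibitem{GKM}
J.~Grytczuk, J.~Kozik and P.~Micek.
New approach to nonrepetitive sequences.
\emph{Random Structures Algorithms}, 42:214--225, 2013.

\bibitem{HH}
B.~Haeupler and D.~G. Harris.
Parallel algorithms and concentration bounds for the Lov\'asz local lemma via witness DAGs.
arXiv:1509.06430.

\bibitem{HS}
D.~G. Harris and A.~Srinivasan.
The Moser--Tardos framework with partial resampling.
\emph{J. ACM}, 66(5), 2019. arXiv:1406.5943.

\bibitem{MT}
R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz local lemma.
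\emph{J. ACM}, 57(2), 2010.

\bibitem{Spencer}
J.~Spencer.
Tur\'an's theorem for $k$-graphs.
\emph{Discrete Math.}, 2:183--186, 1972.

\bibitem{Yang}
Z.~Yang.
Sharp bounds for edge mappings of graphs.
arXiv:2611.01577, 2026.

\end{thebibliography}

\end{document}
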